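\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\Nk}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sM}{\mathsf M}
\newcommand{\sR}{\mathsf R}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\sI}{\mathsf I}
\newcommand{\lbar}{\overline\ell}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{c_{\rm T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Fluctuations of Canonical T-Complexity:\\ A Central Limit Theorem for i.i.d.\ Sources and a Random Second-Order Term for Markov Sources}
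\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cT(W_N)$ be the canonical T-complexity of a length-$N$ block from a source with entropy rate $h$. For every strictly positive i.i.d.\ source we prove a central limit theorem with explicit centering. The ratio of variance to mean tends to the universal constant $2e^{-\gamma}-1$. For every strictly positive non-lattice Markov source we prove that
\[
 \cT(W_N)=\frac{e^{-\gamma}hN}{\log(hN)-\log\log N-1-\I+o_{\PP}(1)},
\]
where $\I$ is the mutual information across a typical codeword boundary. The quantity $\I$ is determined by the right end of the sample, and it is nonconstant whenever the source has memory. In this class, T-complexity is therefore asymptotically normal if and only if the source is memoryless. With memory, one appended symbol changes it by order $N/\log^2N$ with probability bounded away from zero. The proof treats T-decomposition as a noncommutative sieve and combines a determinant identity, a coupling across scales, and a matrix form of Buchstab's equation.
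\end{abstract}

\section{Introduction and main results}

Canonical T-complexity is a weighted count of the T-augmentations needed to build a word \cite{NT,TNSGS}. It has been used to estimate entropy \cite{EST} and to test randomness \cite{HY}. The test rests on a normal approximation calibrated by simulation. For the Lempel--Ziv phrase count of a memoryless source, asymptotic normality is a theorem \cite{AS,JS}. We know of no such theorem for $\cT$.

The closest earlier work is that of Sch\"urmann \cite{Sch}. He proved that $\cT(W_N)\sim e^{-\gamma}hN/\log N$ in probability for i.i.d.\ sources, confirming a constant suggested by simplified models such as \cite{HY09}. He left open the rate, the second-order term and the case of sources with memory. We determine the fluctuations for i.i.d.\ sources and for non-lattice Markov sources. They turn out to be of different orders and of different types.

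Let $\A$ be an alphabet with $d\ge2$ letters, and let $P$ be a stochastic matrix on $\A$ with positive entries. Let $(X_i)_{i\in\mathbb Z}$ be the stationary chain, with marginal $\pi_0$ and entropy rate $h$ in nats, and put $W_N=X_{-N+1}\cdots X_0$. For $w=w_1\cdots w_\ell$ set
\[
 \iota(w)=\prod_{i<\ell}P(w_i,w_{i+1}),\qquad
 q(w)=\iota(w)P(w_\ell,w_1),\qquad \lambda(w)=-\log q(w).
\]
The source is \emph{memoryless} if all rows of $P$ agree. In that case $q(w)$ is the probability of $w$. The source is \emph{non-lattice} if no discrete subgroup of $\mathbb R$ contains every $\lambda(w)$, which is true for Lebesgue-almost every $P$. Euler's constant is denoted by $\gamma$.

\begin{theorem}[Central limit theorem]\label{thm:clt}
Let the source be memoryless, lattice or not. Define $m_N$ by
\[
 \int_0^{m_N}e^{\Psi(t)}dt=N,\qquad
 \Psi(t)=\sum_{w\in\A^+}\frac{q(w)}{|w|}\bigl(1-e^{-tq(w)}\bigr).
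\]
Then $m_N\sim e^{-\gamma}hN/\log N$, and $(\cT(W_N)-m_N)/\sqrt{m_N}$ converges in law to a centered normal variable of variance $2e^{-\gamma}-1=0.1229\ldots$. Moreover,
\[
 \EE\cT(W_N)=m_N+o(\sqrt{m_N}),\qquad
 \operatorname{Var}\cT(W_N)\sim(2e^{-\gamma}-1)m_N.
\]
\end{theorem}

For a probability vector $\nu$ on $\A$ let
\[
 \I(\nu)=\sum_{a,b}\nu(a)P(a,b)\log\frac{P(a,b)}{(\nu P)(b)}\in[0,\log d].
\]

\begin{theorem}[Second-order law]\label{thm:markov}
Let the source be non-lattice. There is a random probability vector $\nu$, measurable with respect to $(X_i)_{i\le0}$, such that
\begin{equation}\label{eq:main}
 \cT(W_N)=\frac{e^{-\gamma}hN}{\log(hN)-\log\log N-1-\I(\nu)+o_{\PP}(1)}.
\end{equation}
If the source is not memoryless, then $\I(\nu)$ is not almost surely constant.
\end{theorem}

The vector $\nu$ is the limiting distribution of the last letter of a codeword. It retains the effect of the first steps of the decomposition, which are read from the right end of the sample.

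\begin{corollary}[Effect of memory]\label{cor}
Let the source be non-lattice and not memoryless. Then no centering and scaling gives $\cT(W_N)$ a nondegenerate normal limit, and $\operatorname{Var}\cT(W_N)\ge cN^2/\log^4N$ for some $c>0$ and all large $N$. Furthermore,
\[
 \frac{\log^2N}{N}\bigl(\cT(W_NX_1)-\cT(W_N)\bigr)
\]
converges in probability to a limit that is nonzero with positive probability.
\end{corollary}

The last assertion may be compared with the one-bit catastrophe for LZ78 \cite{LP}, which concerns specially constructed words.

Several ideas come from earlier work. The scalar product identities, the renewal treatment of the left boundary, and the linear recursion behind Lemma~\ref{lem:drift} are from \cite{Sch}. Lemma~\ref{lem:necklace} is a Mertens theorem for closed orbits in the spirit of \cite{Sharp}, proved by Stone's smoothing method \cite{Stone}. The constant $e^\gamma$ also governs the paste-all coarsening model \cite{DGY,FMRT}, which guided our analysis. The decay rate in our sieve estimate comes from Weingartner's work on integers with dense divisors \cite{W14,W15}.

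Section~\ref{sec:det} contains the deterministic results. Section~\ref{sec:chain} describes the random decomposition, and Section~\ref{sec:mean} finds its mean codeword length to within $o(1)$. Sections~\ref{sec:markov} and~\ref{sec:clt} prove the two theorems. The longer estimates are in the appendices.

\section{T-decomposition and deterministic estimates}\label{sec:det}

For a prefix code $C$, a word $u\in C$ and $k\ge1$, the code $C[u,k]$ consists of $u^{k+1}$ and the words $u^is$ with $s\in C\setminus\{u\}$ and $0\le i\le k$. A \emph{history} is a finite or infinite sequence of pairs $(u_j,k_j)$ with $u_j\in C_{j-1}$, where $C_0=\A$ and $C_j=C_{j-1}[u_j,k_j]$. We say that $u_j$ is \emph{selected} at step $j$, and put
\[
 q_j=q(u_j),\quad\lambda_j=\lambda(u_j),\quad f_j=u_j^{k_j+1},\quad
 G_n=1+\sum_{j\le n}k_j|u_j|,\quad T_n=\sum_{j\le n}\log_2(k_j+1).
\]
The history is \emph{admissible} if $u_{j+1}\ne f_j$ for all $j$.

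To decompose a word $w$, factor it over the current code. If there are at least two factors, let $u$ be the next-to-last one and $k$ the length of the maximal run of $u$ ending there. Pass to $C[u,k]$ and repeat. The final value of $T_n$ is $\cT(w)$.

We use the following facts from \cite[Lemma~II.1, Proposition~II.4, and the proof of Lemma~IV.1]{Sch}. Every $C_n$ is a finite complete prefix code. A selected word is never a codeword again. The decomposition of $w$ begins with a given history of length $n$ exactly when that history is admissible and
\begin{equation}\label{eq:cylinder}
 w=x\,u_n^{k_n}\cdots u_1^{k_1}a,\qquad a\in\A,\quad
 x\in C_n^*\text{ does not have last factor }f_n.
\end{equation}

Constants $K,c>0$, and those implied by $O$ and $\ll$, may depend on $P$ and on fixed parameters. A quantity is \emph{negligible} at scale $y$ if it is $O(y^{-A})$ for every $A$. Put $\rho=1-\min P(a,b)$, and fix $\eps_0\in(0,1/2)$ with $\rho^{1-\eps_0}d^{\eps_0}<1$. The all-ones column is $\one$.

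For a word $w$ of length $\ell$, let $\sM_w$ be the matrix of measures on $\mathbb R$ whose only nonzero entries are
\[
 \sM_w(i,w_\ell)=p\,\delta_{-\log p},\qquad p=P(i,w_1)\iota(w).
\]
Entries are multiplied by convolution, so that $\sM_{uv}=\sM_u\sM_v$. Each row has mass comparable to $q(w)$ and at most $\rho^{|w|}$, located at $\lambda(w)+O(1)$. The norm $\|\cdot\|$ is the largest total variation of a row. Italic letters denote total masses, so that $M_w=\sM_w(\mathbb R)$. Set
\[
 \sM_n=\sum_{v\in C_n}\sM_v,\quad \sR_j=\sum_{i=1}^{k_j}\sM_{u_j}^i,\quad
 \sU_n=\sum_{i\ge0}\sM_n^i,\quad \sV_n=(\sI+\sR_1)^{-1}\cdots(\sI+\sR_n)^{-1}.
\]

We also need rows conditioned on the first letter. A \emph{start} is a pair $\alpha=(b,t)$, where $t=0$ or $t=-\log P(i,b)$ for some $i$. Put $\sM_w(\alpha,a)=\iota(w)\delta_{t-\log\iota(w)}$ if $w$ begins with $b$ and ends with $a$, and zero otherwise. This extends linearly to sums over nonempty words, and $\sM_{uv}(\alpha,\cdot)=\sM_u(\alpha,\cdot)\sM_v$. Ordinary rows are convex combinations of these rows. The symbol $\partial$ denotes the difference between the rows of any two starts.

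The matrix $M_n$ is stochastic, and its rows are comparable within the factor $1-\rho$. It therefore has a unique stationary vector $\nu_n$, and its other eigenvalues $\mu$ have modulus at most $\rho$. Let $\Delta(M_n)\asymp1$ be the product of the numbers $1-\mu$. Define
\[
 \lbar_n=\sum_{v\in C_n}|v|\,\nu_nM_v\one,\qquad
 \Theta_n=\sum_{i\ge1}\frac{\tr\sM_n^i}{i},\qquad
 \Nk=\Theta_0=\sum_{w\in\A^+}\frac{q(w)}{|w|}\delta_{\lambda(w)}.
\]
Let $\xi_j$ be the signed measure with Laplace transform $\log(1+q_j^{1+s}+\cdots+q_j^{k_j(1+s)})$.

\begin{lemma}[Product identities]\label{lem:product}
For every history,
\begin{gather}
 \sM_j=\sM_{j-1}-\sR_j+\sR_j\sM_{j-1},\label{eq:M}\\
 \sU_{j-1}=\sU_j+\sU_j\sR_j,\qquad\sU_n=\sU_0\sV_n,\qquad
 \pi_n:=\pi_0V_n=\nu_n/\lbar_n,\label{eq:U}\\
 \Theta_n=\Nk-\sum_{j\le n}\xi_j,\qquad
 \lbar_n\Delta(M_n)=\Delta(P)\exp\sum_{j\le n}\xi_j(\mathbb R).\label{eq:det}
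\end{gather}
\end{lemma}

\begin{proof}
As formal sums of words, $1-C[u,k]=(1+u+\cdots+u^k)(1-C)$. This gives \eqref{eq:M}, also in the rows of starts, and the identities for $\sU$. Substitute $z^{|w|}M_w$ for each word $w$, and write the result as $V_n(z)(\sI-M_n(z))=\sI-zP$. At $z=1$ this shows that $\pi_nM_n=\pi_n$. Differentiating gives $\pi_nM_n'(1)\one=1$, and hence $\pi_n=\nu_n/\lbar_n$.

The Laplace transform of $\sM_{u_j}$ has rank one and trace $q_j^{1+s}$. Taking determinants gives the formula for $\Theta_n$. The last formula follows in the same way from $\det(\sI-M_n(z))\sim(1-z)\lbar_n\Delta(M_n)$ as $z\to1$.
\end{proof}

Let $\B_T$ be the set of real Schwartz functions with integral one and Fourier support in $(-T,T)$, and let $\B=\bigcup_T\B_T$. For $\phi\in\B_T$, we let $\phi_1\in\B_T$ be a function with $\phi*\phi_1=\phi$.

\begin{lemma}[Renewal estimates]\label{lem:necklace}
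The words with $\lambda(w)\in[x,x+1]$ have total weight $\sum q(w)\ll1$, and $\Nk[x,x+1]\ll1/(1+x)$. Moreover,
\begin{equation}\label{eq:mertens}
 \Nk[0,x]=\log x+\gamma-\log(h\Delta(P))+O(1/x).
\end{equation}
For a non-lattice source the error is $o(1/x)$, and $x\Nk(x+\cdot)$ converges vaguely to Lebesgue measure. In that case, for $\phi\in\B$, we have $\Nk*\phi(x)=1/x+O(x^{-2})$, and $\sU_0*\phi(x)-\one\pi_0/h$ is negligible as $x\to\infty$.
\end{lemma}

The proof is in Appendix~\ref{app:necklace}.

Let $\mathcal E=\sum_w\sum_{i\ge2}q(w)^i\delta_{i\lambda(w)}$. Since $\sum_wq(w)^{4/3}<\infty$, we have $\mathcal E[x,\infty)\ll e^{-x/3}$. Expanding the logarithm and using that selected words are distinct, we obtain
\begin{equation}\label{eq:xi}
 \sum_j|\xi_j-q_j\delta_{\lambda_j}|\le\mathcal E,\qquad
 \Theta_n+\sum_{j\le n}q_j\delta_{\lambda_j}\le\Nk+\mathcal E.
\end{equation}
Also $\Theta_n\ge\tr\sM_n=\sum_{v\in C_n}q(v)\delta_{\lambda(v)}$. Hence, uniformly over histories,
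\begin{equation}\label{eq:local}
 \Theta_n,\ \sM_n\text{ and }\textstyle\sum_j\sR_j\text{ have mass }\ll1/(1+x)\text{ on }[x,x+1].
\end{equation}

The next definition says that words are selected roughly in order of decreasing weight.

\begin{definition}[Regular history]
An infinite history, together with a nondecreasing integer function $n(y)$, is \emph{$\kappa$-regular} if for all $y\ge0$
\begin{align}
 \min_{v\in C_{n(y)}}\lambda(v)&\ge y-\kappa\log(y+2),\tag{R1}\\
 \sum_{j\le n(y)}q_j^{1-\eps_0}&\le\kappa e^{\eps_0y}.\tag{R2}
\end{align}
\end{definition}

Splitting at $\lambda=y$ shows that any set of at most $e^y$ words has $\sum q(w)^{1-\eps_0}\ll e^{\eps_0y}$. Thus (R2) holds for \emph{every} history when $n(y)=\lfloor e^y\rfloor$.

\begin{lemma}[Localization]\label{lem:loc}
Consider a $\kappa$-regular history. Let $y$ be large and $n=n(y)$.
\begin{enumerate}
\item[(i)] The mass of $\sum_{j\le n}\sR_j$ above $y+\log^2y$ is negligible, and $\lbar_n\ll y$.
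\item[(ii)] The measures $e^{z/y}\sM_n(dz)$ and $e^{z/y}\sV_n(dz)$ have norm at most $y^K$, even if absolute values are taken word by word.
\item[(iii)] For $j\ge n$, both $\sM_j$ and $\sR_{j+1}$ vanish below $y-\log^2y$. For $0\le t\le y$,
\[
 \sum_{n<j\le n(y+t)}\|\sR_j\|\ll\frac{t+\log^2y}{y},\qquad
 \lbar_n\Delta(M_n)=\frac{e^\gamma}{h}y+O(\log^2y).
\]
\end{enumerate}
Parts \textup{(i)} and \textup{(ii)} require only \textup{(R2)}.
\end{lemma}

\begin{proof}
By (R2), the mass above $y+t$ is $O(e^{-\eps_0t})$. The bound on $\lbar_n$ then follows from \eqref{eq:det}--\eqref{eq:xi}. In (ii), the weighted norms $x_j$ of the matrices $\sM_{u_j}$ stay bounded away from one. By \eqref{eq:local} and (R2), $\sum_{j\le n}x_j\ll\log y$. Both $\sI+\sR_j$ and its inverse have weighted norm at most $(1-x_j)^{-1}$, and $\sM_n\le(\sI+\sR_n)\cdots(\sI+\sR_1)\sM_0$. This proves (ii). Every later codeword has a prefix in $C_n$, so (R1) gives the first claim of (iii). The two estimates follow from this claim, (i), \eqref{eq:local}, \eqref{eq:det} and \eqref{eq:mertens}.
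\end{proof}

In \eqref{eq:U} the selected words play the role of primes, and $\sU_n$ counts the unsifted words. Put $r_\phi=\sum_j\sR_j*\phi$. Our main deterministic result is the corresponding prime number theorem.

\begin{theorem}[Sieve estimate]\label{thm:sieve}
Let the source be non-lattice and the history $\kappa$-regular. Then $\nu_n$ converges to a probability vector $\nu$. For each $\phi\in\B$ there is $c>0$ such that, for all starts $\alpha$, all $\eps>0$, and all columns $g$ with $\nu g=0$ and $|g|\le1$,
\begin{gather}
 r_\phi(x)(\alpha,\cdot)=\nu/x+O(x^{-1-c}),\label{eq:pnt}\\
 \int|(\sM_{n(y)}*\phi)(z)\,g|\,dz\ll y^{-1+\eps},\label{eq:right}\\
 \nu_{n(y)}=\nu+O(y^{-1+\eps}),\qquad M_{n(y)}(\alpha,\cdot)=\nu+O(y^{-c}).\label{eq:nu}
\end{gather}
The constants depend on the history only through $\kappa$.
\end{theorem}

The proof occupies Appendices~\ref{app:left} and~\ref{app:sieve}.

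\section{The backward chain and the finite block}\label{sec:chain}

For each $n$, the first $n$ pairs in the decomposition of $W_N$ almost surely stabilize as $N\to\infty$. Indeed, suppose that the factorization over $C_{j-1}$ stabilizes on every bounded window. The past is almost surely not eventually periodic, so every run in the limiting factorization is finite. Hence $(u_j,k_j)$ stabilizes, and so does the factorization over $C_j$.

We call the limiting infinite history the \emph{backward chain} and denote its filtration by $(\F_n)$. Let $b_n$ be the first letter of $u_n$ and put $v_n=P(\cdot,b_n)$. For $n=0$ we use $v_0=\one$ and $M_{f_0}=0$. Set
\[
 \sigma_N=\max\{n:G_n\le N-\log^3N\}.
\]

\begin{proposition}[Transition law and boundary transfer]\label{prop:transfer}
Given $\F_n$, the backward chain selects $u\in C_n\setminus\{f_n\}$ with probability
\begin{equation}\label{eq:kernel}
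 p_n(u)=\frac{\nu_nM_uv_n}{\nu_n(\sI-M_{f_n})v_n}\asymp q(u).
\end{equation}
It then chooses $k$ with probability $(1-q(u))q(u)^{k-1}$. The backward chain and the history of $W_N$, each stopped at its own $\sigma_N$, have laws at total variation distance $O(N^{-A})$ for every $A$. For the history of $W_N$ we have $\cT(W_N)=T_{\sigma_N}+O(\log^3N)$.
\end{proposition}

\begin{proof}
Fix an admissible history with $G_n\le N-\log^3N$, and put $v=M_{u_n}^{k_n}\cdots M_{u_1}^{k_1}\one$. This vector is proportional to $v_n$. By \eqref{eq:cylinder}, \eqref{eq:U} and $\pi_0(\sI-zP)^{-1}=\pi_0/(1-z)$, the probability of this history for $W_N$ is
\[
 [z^{N-G_n}]\ \frac{\pi_0V_n(z)(\sI-z^{|f_n|}M_{f_n})v}{1-z}.
\]
This is a partial sum of a series with sum $\pi_n(\sI-M_{f_n})v$. Apply Lemma~\ref{lem:loc}(i) and (ii) with $y=\log N$; their proofs cover every history of length at most $e^y$. The omitted tail is at most $(\log N)^Ke^{-c\log^2N}|v|$. The row $\nu_n(\sI-M_{f_n})=\sum_{u\ne f_n}\nu_nM_u$ is nonnegative and has mass at least $1-\rho$, so the full sum is at least $c|v|/\log N$. The relative error is therefore $O(N^{-A})$, uniformly over these histories.

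Letting $N\to\infty$ shows that the full sum is the probability of the history under the backward chain. For the next pair $(u,k)$ we have $\pi_{n+1}(\sI-M_u^{k+1})=\pi_n(\sI-M_u)$ and $M_u^k=q(u)^{k-1}M_u$. Taking ratios gives the transition law.

The probability of stopping at a given history equals its probability minus those of its one-step extensions within the length bound. Summing the errors over at most $N$ lengths gives the total variation estimate. Finally, step $\sigma_N+1$ contributes at most $\log_2(N+1)$ to $\cT(W_N)$. The later steps have total length less than $\log^3N$.
\end{proof}

\begin{lemma}[Waiting times]\label{lem:wait}
Condition on any admissible history of length $n_0$. Let $\Xi\ge1$ be the least number such that every present or future codeword $w$ is selected by step $n_0+\Xi\lambda(w)e^{\lambda(w)}$. Then $\PP(\Xi>t)\le Ke^{-ct}$, uniformly in the conditioning.
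\end{lemma}

\begin{proof}
A codeword is excluded for at most one step. By \eqref{eq:kernel}, the probability that $w$ waits more than $2+t\lambda(w)e^{\lambda(w)}$ steps is at most $q(w)^{ct}$. For large $t$ these probabilities sum to $O(e^{-c't})$. A new codeword is created when one of its proper prefixes is selected. Its selection time is thus at most $n_0$ plus the waiting times of its prefixes, itself included. The sum of $\lambda(u)e^{\lambda(u)}$ over the prefixes $u$ of $w$ is $O(\lambda(w)e^{\lambda(w)})$, by comparison with a geometric series.
\end{proof}

In particular, the backward chain is almost surely regular with $n(y)=\lfloor e^y\rfloor$, and
\begin{equation}\label{eq:max}
 \max_{v\in C_n}q(v)\ll\Xi\,\frac{\log n}{n}\qquad(n\ge2).
\end{equation}
Given $u_j$ and the past, $k_j-1$ has first and second moments $O(q_j)$. Every history satisfies $\sum_{j\le n}q_j\ll\log n$, so
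\begin{equation}\label{eq:T}
 \|T_n-n\|_{L^2}\ll\log n.
\end{equation}

\section{The mean codeword length}\label{sec:mean}

In this section the source is non-lattice, $L=\log n$, and all asymptotic statements hold almost surely for the backward chain. Let $\nu$ be the limit given by Theorem~\ref{thm:sieve}. From \eqref{eq:kernel} and \eqref{eq:max},
\begin{equation}\label{eq:b}
 \PP(b_{n+1}=b\mid\F_n)=(\nu_nP)(b)\,\frac{M_n((b,0),\cdot)v_n}{\nu_nv_n}+O(n^{-1/2}).
\end{equation}

\begin{lemma}[Selection profile]\label{lem:profile}
Fix $a,b\in\A$. Let $\chi$ be bounded and piecewise continuous, and suppose that $\chi(t)-1_{t<0}$ decays faster than every power of $|t|$. Summing over the $u_j$ that begin with $b$ and end with $a$, we have
\[
 \sum_j\iota(u_j)\bigl(1_{j\le n}-\chi(-\log\iota(u_j)-L)\bigr)
 =\frac{\nu(a)}L\Bigl(\gamma+\log(\nu P)(b)-\int(\chi(t)-1_{t<0})\,dt\Bigr)+o(1/L).
\]
\end{lemma}

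\begin{proof}
Let $m=\lfloor n^{3/4}\rfloor$. Let $\mathcal S$ be the set of words $w\in C_m$ with these end letters and $|\lambda(w)-L|\le2\log^2L$. Its weight is $O(\log^2L/L)$. Put $\theta_w=(\nu_mP)(b)\iota(w)$ and
\[
 Z_j=\sum_{w\in\mathcal S\cap C_j}\iota(w)(1-\theta_w)^{n-j},\qquad m\le j\le n.
\]
The increments of $Z$ are deterministically at most $n^{-1+o(1)}$, and
\[
 \EE(Z_{j+1}-Z_j\mid\F_j)=\sum_{w\in\mathcal S\cap C_j}\iota(w)(1-\theta_w)^{n-j-1}(\theta_w-p_j(w)).
\]
For $j>m$, \eqref{eq:kernel} and \eqref{eq:nu} give $p_j(w)=\theta_w\bigl(P(a,b_j)/(\nu_mP)(b_j)+O(L^{-c})\bigr)$. By \eqref{eq:b} and \eqref{eq:nu}, the bracket has conditional mean $1+O(L^{-c})$ given $\F_{j-1}$. One step removes at most one word of $\mathcal S$. Summing a geometric series in $j$, we get
\[
 \sum_{m<j<n}|\EE(Z_{j+1}-Z_j\mid\F_{j-1})|\ll L^{-c}\sum_{w\in\mathcal S}\iota(w)+n^{-1+o(1)}=o(1/L).
\]
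Apply Azuma's inequality to even and odd $j$ separately, and then the Borel--Cantelli lemma. This gives $Z_n-Z_m=o(1/L)$.

In $Z_m$ we may replace $(1-\theta_w)^{n-m}$ by $\exp(-n(\nu P)(b)\iota(w))$, again with total error $o(1/L)$. By (R1), every codeword is eventually selected, and codewords created after step $m$ have $\lambda>1.4L$. By Lemma~\ref{lem:loc}, replacing $1_{j>n}$ by this exponential for the words $u_j\notin\mathcal S$ causes a negligible error. We may thus replace $1_{j\le n}$ in the statement by $1-\exp(-n(\nu P)(b)\iota(u_j))$.

Equations \eqref{eq:pnt} and \eqref{eq:local} show, as in Appendix~\ref{app:necklace}, that $L\sum_j\iota(u_j)\delta_{-\log\iota(u_j)-L}$ converges vaguely to $\nu(a)$ times Lebesgue measure. The tails are controlled by \eqref{eq:local}. It remains to use $\int(1-\exp(-\theta e^{-t})-1_{t<0})\,dt=\gamma+\log\theta$.
\end{proof}

To use \eqref{eq:det} at second order, we need $\Delta(M_n)=1+o(1/L)$. Neither estimate in Theorem~\ref{thm:sieve} is strong enough alone. The next proof multiplies the two.

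\begin{proposition}[Decoupling of the two ends]\label{prop:ends}
For every start $\alpha$, we have $M_n(\alpha,\cdot)=\nu_n+o(1/L)$.
\end{proposition}

\begin{proof}
All rows have mass one, so it suffices to show that $\partial M_ng=o(1/L)$ when $\nu g=0$. Fix $\phi\in\B$ and put $\Phi(z)=\int_{-\infty}^z\phi$. The right side in Lemma~\ref{lem:profile} depends on $a$ only through $\nu(a)$. The powers in $\sR_j$ have exponentially small tails. Hence, in every row,
\begin{equation}\label{eq:cut}
 \sum_{j\le n}R_jg=\int_{-\infty}^Lr_\phi(x)g\,dx+o(1/L).
\end{equation}
Fix a small $\eps>0$. Combining \eqref{eq:cut} with \eqref{eq:pnt} gives
\begin{equation}\label{eq:window}
 \sum_{j<i\le j'}R_ig=o(1/L)\qquad\text{if }L/3\le\log j\le\log j'\le\log j+2L^\eps.
\end{equation}

Put $H_j=(\sM_j*(1-\Phi))g$. By \eqref{eq:right}, $\sup|H_j|\ll(\log j)^{-1+\eps}$. Sum \eqref{eq:M} over all $j$ to obtain
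\begin{equation}\label{eq:last}
 \sum_j\sR_j=\sM_0+\sum_j\sR_j\sM_{j-1}.
\end{equation}
Integrate $\Phi(L-\cdot)$ against \eqref{eq:last}. The terms $j>n$ on the right are negligible. Compare the result with the total mass of \eqref{eq:M}, summed over $j\le n$, and use \eqref{eq:cut}. Since $H_j=H_j*\phi_1$, we find
\begin{equation}\label{eq:two}
 M_ng=\sum_{j\le n}\int(\sR_j*\phi_1)(y)\,H_{j-1}(L-y)\,dy+o(1/L).
\end{equation}
By Lemma~\ref{lem:loc}, only $y\ge L^{1-\eps}$ and $|\log j-y|\le L^\eps$ matter. Also $\sum_j|\sR_j*\phi_1(y)|\ll1/y$.

We replace $H_{j-1}$ by $H_{n(y)}$. By \eqref{eq:M}, the difference at $L-y$ is, up to sign,
\[
 \sum_i(\sR_i*H_{i-1})(L-y)-\sum_i(\sR_i*(1-\Phi))(L-y)\,g,
\]
where $i$ runs between the two indices. The first sum is at most $L^{-2+O(\eps)}$. The second is negligible if $y<L/2-3L^\eps$. If $y>L/2+3L^\eps$, it is $o(1/L)$ by \eqref{eq:window}. On the remaining interval, of length $6L^\eps$, it is $O(L^{-1+\eps})$. After integration against $dy/y$ the total error is $o(1/L)$.

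Replacing the cutoff $j\le n$ by $y\le L$ costs at most $L^{-2+O(\eps)}$. Thus
\[
 M_ng=\int_{L^{1-\eps}}^Lr_{\phi_1}(y)H_{n(y)}(L-y)\,dy+o(1/L).
\]
Since $\partial r_{\phi_1}(y)\ll y^{-1-c}$, a row difference of this integral is at most $L^{-1-c+O(\eps)}$. This is $o(1/L)$ for small $\eps$.
\end{proof}

\begin{theorem}[Second-order growth]\label{thm:growth}
Almost surely,
\[
 \lbar_n=\frac{e^\gamma}h\bigl(L+\gamma-\I(\nu)+o(1)\bigr),\qquad
 G_n=\frac{e^\gamma}h\,n\bigl(L+\gamma-1-\I(\nu)+o(1)\bigr).
\]
\end{theorem}

\begin{proof}
By (R1) and \eqref{eq:det}, $\sum_j\xi_j=\Nk$. Use \eqref{eq:xi}, and then Lemma~\ref{lem:profile} with $\chi(t)=1_{t\le\log P(a,b)}$, multiplied by $P(a,b)$ and summed over $a,b$. This gives
\[
 \sum_{j\le n}\xi_j(\mathbb R)-\Nk[0,L]=\sum_jq_j(1_{j\le n}-1_{\lambda_j\le L})+o(1/L)
 =\frac{\gamma-\I(\nu)+o(1)}L.
\]
Proposition~\ref{prop:ends} gives $\Delta(M_n)=\det(\sI-M_n+\one\nu_n)=1+o(1/L)$. The first assertion now follows from \eqref{eq:det} and Lemma~\ref{lem:necklace}.

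Let $M_n'=\sum_{v\in C_n}|v|M_v$. By \eqref{eq:max}, any single step changes $\nu_n$ and $M_n'$ by $O(n^{-1/2})$. Therefore
\[
 \EE(G_{n+2}-G_{n+1}\mid\F_{n+1})=\frac{\nu_nM_n'P(\cdot,b_{n+1})}{(\nu_nP)(b_{n+1})}+o(1),
\]
and the fraction is $O(L)$. By \eqref{eq:b} and Proposition~\ref{prop:ends}, the law of $b_{n+1}$ given $\F_n$ is $\nu_nP+o(1/L)$. Hence $\EE(G_{n+2}-G_{n+1}\mid\F_n)=\lbar_n+o(1)$. The increments have second moments $O(L^3)$ by Lemma~\ref{lem:loc}(ii). The martingale strong law, applied to even and odd indices, gives $G_n=\sum_{j<n}\lbar_j+o(n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:markov}}\label{sec:markov}

For the backward chain, Theorem~\ref{thm:growth} gives $G_{\sigma_N}=N+o(\sigma_N)$. It follows that $\log\sigma_N=\log(hN)-\gamma-\log\log N+o(1)$, and then that
\[
 e^{-\gamma}hN/\sigma_N=\log(hN)-\log\log N-1-\I(\nu)+o(1).
\]
By \eqref{eq:T}, this holds in probability with $T_{\sigma_N}$ in place of $\sigma_N$. Now replace $\nu$ by $\nu_m$, with $m$ large and fixed. The added error tends to zero in probability as $m\to\infty$, and the statement then involves only the stopped history. Proposition~\ref{prop:transfer} transfers it to $W_N$. Since the first $m$ pairs of $W_N$ eventually equal those of the backward chain, \eqref{eq:main} follows.

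Suppose now that the rows of $P$ are not all equal. We construct events of positive probability on which $\I(\nu)$ is arbitrarily small, and one on which it is bounded below.

The construction is a finite form of Lazard elimination \cite{Reu}. Let $D$ be a subset of the current code $C$, with at most $d$ words and with mass at most $\rho$ in each row. To \emph{eliminate} $D$, fix a large $m$. Select codewords in $D^+$ with at most $m$ factors from $D$, always with copy factor $m$, until none is left. This process is finite and never selects a successor $f_j$. By induction the resulting code is
\[
 E\,(C\setminus D)\cup C',\qquad E\subset D^*\text{ finite},\quad C'\subset D^mD^*.
\]
The \emph{remainder} $C'$ has mass at most $\rho^m$. By H\"older's inequality and the choice of $\eps_0$,
\begin{equation}\label{eq:thin}
 \sum_{v\in D^+}q(v)^{1-\eps_0}\ll\sum_{v\in D}q(v)^{1-\eps_0}.
\end{equation}

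First fix a letter $a$ and eliminate $\A\setminus\{a\}$, in $n_0$ steps. All codewords outside the remainder then end in $a$. Condition on this history and put $n(y)=n_0+\lfloor e^y\rfloor$. By \eqref{eq:thin} and Lemma~\ref{lem:wait}, the chain is $\kappa$-regular with conditional probability at least $1/2$, where $\kappa$ does not depend on $m$. The entries of $\pi_n$ decrease, because $\pi_{j-1}=\pi_j+\pi_jR_j$. Hence $1-\nu_{n(y)}(a)\le\lbar_{n(y)}\rho^m\ll y\rho^m$. By \eqref{eq:nu},
\[
 1-\nu(a)\ll y\rho^m+y^{-1/2}.
\]
Choose $y$ and then $m$ large. Since $\I$ is continuous and vanishes at point masses, $\PP(\I(\nu)<\eta)>0$ for every $\eta>0$.

For the second construction, begin with the pair $(a,1)$ and then eliminate $\A\setminus\{a\}$. Apart from the remainder, the code is now a union of families $w\A$ with nonempty stems $w$. Eliminating one family preserves this form, if words of $E$ followed by old remainder words are counted in the remainder. Each elimination multiplies the old remainder mass by at most $1/(1-\rho)$.

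Fix a large integer $y_0$. For $y=0,1,\ldots,y_0$ in turn, eliminate families until no stem has $\lambda(w)\le y$. Each stem is used at most once, so the number of eliminations is bounded in terms of $y_0$. Taking $m$ large, we can keep the remainder below $(1-\rho)/2$ in mass and above $y_0$ in $\lambda$ throughout. The resulting history is admissible. Let $n_0$ be its length.

For $y\le y_0$, let $n(y)$ be the step at which level $\lfloor y\rfloor$ is completed. For $y>y_0$ put $n(y)=n_0+\lfloor e^y\rfloor$. In the first range, (R1) holds by construction. Condition (R2) follows there from \eqref{eq:thin} and $\sum_{\lambda(w)\le y}q(w)^{1-\eps_0}\ll e^{\eps_0y}$. By Lemma~\ref{lem:wait}, the chain is again $\kappa$-regular with conditional probability at least $1/2$, with $\kappa$ independent of $y_0$.

Within a family, every last letter has conditional probability at least $1-\rho$. All entries of $\nu_{n(y_0)}$ are thus at least $(1-\rho)/2$. For large $y_0$, \eqref{eq:nu} shows that all entries of $\nu$ are at least $(1-\rho)/4$. On this compact set of vectors $\I$ is bounded below by a positive constant, because the rows of $P$ differ. This proves the theorem.\hfill$\square$

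\begin{proof}[Proof of Corollary~\ref{cor}]
Put $a_N=e^{-\gamma}hN/(\log(hN)-\log\log N-1)$. By \eqref{eq:main},
\[
 \frac{\log^2N}N\bigl(\cT(W_N)-a_N\bigr)\longrightarrow e^{-\gamma}h\,\I(\nu)
\]
in probability. The limit is bounded and nonconstant. The convergence of types theorem excludes a normal limit, and Fatou's lemma gives the variance bound. For $W_NX_1$ the limit is the same function of the shifted sequence. The two limits differ with positive probability, since a shift-invariant function of an ergodic process is constant.
\end{proof}

\section{Proof of Theorem~\ref{thm:clt}}\label{sec:clt}

The source is now memoryless, and Theorem~\ref{thm:sieve} is not needed. We have $\Delta(M_n)=1$ and $p_n(u)=q(u)/(1-q(f_n))$. Again $L=\log n$. By \eqref{eq:mertens}, $e^{\Psi(t)}\sim e^\gamma h^{-1}\log t$, which gives the asymptotic formula for $m_N$. The main point is that the random mean length varies too little to affect the limit.

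\begin{lemma}[Rigidity of the mean length]\label{lem:drift}
We have $\|\log\lbar_n-\Psi(n)\|_{L^2}\ll(nL)^{-1/2}$.
\end{lemma}

The proof is in Appendix~\ref{app:drift}. Since $\lbar_n\ll L$ for every history, it gives $\|\lbar_n-e^{\Psi(n)}\|_{L^2}\ll\sqrt{L/n}$. Define
\[
 \mathcal G(t)=\int_0^te^{\Psi(s)}ds,\qquad
 \mathcal M_n=\sum_{j\le n}\bigl(|u_j|-\EE(|u_j|\mid\F_{j-1})\bigr).
\]
By \eqref{eq:local} and (R2), $\sum_{j\le n}q_j|u_j|^i\ll L^i$ for $i=1,2$. Hence $\sum_{j\le n}(k_j-1)|u_j|$ has $L^2$ norm $O(L)$. Since $\sum_jq(f_j)|f_j|\ll1$, the exclusion of successors changes the summed conditional means by $O(L)$. Therefore
\begin{equation}\label{eq:decomp}
 \Bigl\|\max_{m\le n}|G_m-\mathcal G(m)-\mathcal M_m|\Bigr\|_{L^2}\ll\sqrt{nL}=o(\sqrt n\,L).
\end{equation}

As in \cite[Proposition~III.3]{Sch}, the product identity gives
\[
 \sum_{v\in C_n}q(v)z^{|v|}=1+(z-1)\prod_{j\le n}Q_j(z),\qquad
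 Q_j(z)=\sum_{i=0}^{k_j}(q_jz^{|u_j|})^i.
\]
At $z=e^{c/L}$ we have $\sum_{j\le n}(Q_j(z)-Q_j(1))\ll1$ by \eqref{eq:local} and (R2). The product is then $O(\lbar_n)$, and the left side is bounded. In particular $\EE(|u_{n+1}|^4\mid\F_n)\ll L^4$. Differentiating twice at $z=1$ gives
\[
 \sum_{v\in C_n}q(v)|v|^2=\lbar_n\Bigl(2\sum_{j\le n}q_j|u_j|+O(1)\Bigr).
\]
By Lemma~\ref{lem:loc}, \eqref{eq:xi} and \eqref{eq:mertens}, almost surely $\sum_{j\le n}q_j\lambda_j\sim L$. By Hoeffding's inequality, $\sum q(w)|w|$ converges over the words with $|\lambda(w)-h|w||>|w|^{2/3}$. Thus $\sum_{j\le n}q_j|u_j|\sim L/h$, and almost surely
\[
 \operatorname{Var}(|u_{n+1}|\mid\F_n)\sim(2e^{-\gamma}-1)(e^\gamma L/h)^2.
\]
The fourth moments give Lyapunov's condition. By the martingale central limit theorem \cite[Corollary~3.1]{HH}, $\mathcal M_n/(\sqrt n\,e^\gamma L/h)$ is asymptotically normal with variance $2e^{-\gamma}-1$. Its variance converges as well, by bounded convergence.

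It remains to invert. Put $n=\lfloor m_N\rfloor$ and consider the stopping time $\tau=\sigma_N+1$. Selected words are distinct, so $\tau\le Kn$ deterministically. The largest of the first $Kn$ increments of $G$ has $L^2$ norm $O(n^{1/4}L)$. By \eqref{eq:decomp},
\[
 \mathcal G(\tau)-\mathcal G(m_N)=-\mathcal M_\tau+o_{L^2}(\sqrt n\,L).
\]
The function $\mathcal G$ is convex. Its secant slopes between $m_N$ and points of $[0,Kn]$ lie between $N/m_N$ and $e^{\Psi(Kn)}$, both of which are asymptotic to $e^\gamma L/h$. Doob's inequality therefore gives $\|\tau-n\|_{L^2}\ll\sqrt n$. By optional stopping, $\EE(\mathcal M_\tau-\mathcal M_n)^2\ll L^2\EE|\tau-n|=o(nL^2)$. Together with \eqref{eq:T}, this shows that
\[
 T_{\sigma_N}=m_N-\frac{\mathcal M_n}{e^\gamma L/h}+o_{L^2}(\sqrt n).
\]
Proposition~\ref{prop:transfer} carries the limit law over to $\cT(W_N)$. It also carries over the first two moments, because both $T_{\sigma_N}$ and $\cT(W_N)$ are at most $N$.\hfill$\square$

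\section{Discussion}

Theorem~\ref{thm:clt} justifies asymptotically the normal approximation in the T-complexity randomness test, and it supplies both parameters. Theorem~\ref{thm:markov} shows that error bars calibrated on memoryless data do not carry over to data with memory. The relative fluctuations grow from order $\sqrt{\log N/N}$ to order $1/\log N$, and no deterministic bias correction removes them.

We have not identified the law of $\nu$, and we give no rate in the central limit theorem. Lattice Markov sources are not covered, since periodic terms would enter Lemma~\ref{lem:profile} and Proposition~\ref{prop:ends}. Chains of higher order and hidden Markov sources also remain open at second order.

\appendices

\section{Renewal estimates}\label{app:necklace}

\begin{proof}[Proof of Lemma~\ref{lem:necklace}]
Each letter adds an amount of information that is bounded above and below by positive constants. A source path therefore visits a unit interval boundedly often, and $|w|\asymp\lambda(w)$. This gives the two upper bounds.

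The Laplace transform of $\sU_0$ is $(\sI-(P(a,b)^{1+s}))^{-1}$. It has a simple pole at $0$ with residue $\one\pi_0/h$. By the equality case of the Perron--Frobenius theorem, a pole at $i\tau$ forces $\tau\lambda(w)\in2\pi\mathbb Z$ for all $w$. Let $\psi$ be a Schwartz function with compact Fourier support, taken close to $0$ in the lattice case. Subtracting the pole and inverting shows that
\[
 \sU_0*\psi(x)-\frac{\one\pi_0}h\int_{-\infty}^x\psi
\]
is a Schwartz function. Differentiating the logarithm of the determinant gives $z\Nk(dz)=\tr((z\sM_0)\sU_0)$. Hence $(z\Nk)*\psi(x)-\int\psi$ is negligible. Insert
\[
 \frac1z=\frac1x+\frac{x-z}{x^2}+\frac{(x-z)^2}{x^2z}.
\]
For such a function $\phi$ of integral one, we get $\Nk*\phi(x)=1/x+O(x^{-2})$. The error is $O(x^{-3})$ if $\phi$ is even.

In the non-lattice case, any vague limit $\mu$ of $x\Nk(x+\cdot)$ is translation bounded and satisfies $\mu*\phi=1$ for all $\phi\in\B$. Taking Fourier transforms shows that $\mu$ is Lebesgue measure.

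For even $\phi$ we have $\int_{-\infty}^x\Nk*\phi=\log x+c_0+O(x^{-2})$. This differs from $\Nk[0,x]$ by the integral of an odd, rapidly decaying function against $\Nk(x+\cdot)$. The difference is $O(1/x)$, and it is $o(1/x)$ in the non-lattice case. As $s\downarrow0$, the Laplace transform of $\Nk$ equals both $-\log s-\gamma+c_0+o(1)$ and $-\log(sh\Delta(P))+o(1)$. This determines $c_0$.
\end{proof}

\section{Loss of memory of the start}\label{app:left}

In this appendix and the next, the source is non-lattice and the history is fixed and $\kappa$-regular. All constants depend on the history only through $\kappa$.

\begin{lemma}\label{lem:left}
For each $T$ there is $c\in(0,1)$ such that $\int|\partial\sM_{n(y)}*\phi|\ll y^{-c}$ for every $\phi\in\B_T$.
\end{lemma}

\begin{proof}
We first record three properties of a word $v\in C_{n(Y)}$ drawn with probability $(M_v\one)(a)$, for any $a$ and large $Y$.
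\begin{enumerate}
\item[(a)] We have $\lambda(v)\ge Y-\log^2Y$ and $\EE\lambda(v)\ll Y$.
\item[(b)] Each interval $[z,z+1)$ with $1.2Y\le z\le1.8Y$ contains $\lambda(v)$ with probability at least $c/Y$.
\item[(c)] For fixed $\eta>0$ and $Y\ge Y_0(\eta)$, each interval of length $\eta$ contains $\lambda(v)$ with probability at most $K\eta/Y$, where $K$ does not depend on $\eta$.
\end{enumerate}
Property (a) follows from Lemma~\ref{lem:loc}. In the range of (b), $\tr\sM_{n(Y)}$ equals $\Theta_{n(Y)}$, which differs negligibly from $\Nk$. Properties (b) and (c) thus follow from Lemma~\ref{lem:necklace} and \eqref{eq:xi}.

\emph{A comparison chain.}
Fix a start $(b,t)$ and run the source from the letter $b$. Follow its first codeword through $C_0,C_1,\ldots$. To each value $w$ attach the position $Z=t-\log\iota(w)$ and the last letter $A$. Then $\sM_{n(y)}((b,t),\cdot)$ is the law of $(Z,A)$ at step $n(y)$. A word $u_j$ occurs as a value with probability $O(q_j)$. The next value is then $u_jv$, where $v\in C_{j-1}$ has probability $(M_v\one)(A)$, except possibly when $v=u_j$.

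Fix a mesh $1\le D\le y^{1/10}$. From a state $(Y,A)$, with $Y\in D\mathbb Z$, draw $v\in C_{n(Y)}$ with probability $p=(M_v\one)(A)$. Add $D\lfloor\lambda(v)/D\rfloor$ to $Y$, add the rest of $-\log p$ to a variable $S$, and let $A$ be the last letter of $v$. Start this chain from the first actual value with $Z\ge\sqrt y$, so that $Y+S=Z$ and $0\le S<D$. Stop when $Y>y$.

By Lemma~\ref{lem:loc}(ii), the starting point is at most $y^{2/3}$ except with negligible probability. Each step multiplies $Y$ by at least $1.9$. There are thus $O(\log y)$ steps, and $|S|\ll D\log y$.

Couple the two processes by drawing the same words. Except with negligible probability, each actual value $u_j$ with $\sqrt y\le Z\le2y$ satisfies
\[
 n(Z-2\log^2y)<j\le n(Z+2\log^2y).
\]
By Lemma~\ref{lem:loc}(iii) and the word form of \eqref{eq:M}, a step then fails with probability $O((D\log y+\log^2y)/Y)$. The stopping rules can disagree only if some $Z$ is within $O(D\log y+\log^2y)$ of $y$. The probability of this is bounded by \eqref{eq:local}. The final law of $(Y+S,A)$ is therefore within $O(y^{-1/3})$ of $\sM_{n(y)}((b,t),\cdot)$ in total variation.

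\emph{Low frequencies.}
Take mesh $1$. Observe the chain when it first exceeds each level $y_i=B^iy^{2/3}\le y$, and put $V=Y/y_i$. By (a) and geometric growth, the next value of $V$ has mean at most $V/B+K_1$, where $K_1$ does not depend on $B$. The initial mean is also bounded.

By (b) and induction, $m$ steps from $Y$ reach each integer in $[2.3^mY,2.7^mY]$ with probability at least $c_m/Y$. Choose $B$ large. From any state with $V\le5K_1$, the chain then reaches each integer in $[0.6y_{i+1},0.66y_{i+1}]$ with probability at least $c/y_{i+1}$. The next step crosses $y_{i+1}$ and draws each word $v$ with probability at least $cq(v)$, whatever $A$ is. The transition laws from $\{V\le5K_1\}$ thus dominate a common measure of fixed positive mass.

By \cite[Theorem~1.3]{HM}, a kernel with this drift and this minorization contracts the total variation norm with weight $1+\beta V$ by a factor less than one. Both $\beta>0$ and the factor depend only on the constants in the two conditions, so the result applies to our kernels in succession. The final laws of $(Y,A)$ from two starts are consequently at distance $O(y^{-c})$.

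Choose $\chi\in\B$ with $\widehat\chi=1$ on $[-1,1]$. Put $D=y^\delta$, with $\delta>0$ small, and $\chi_D(z)=\chi(z/D)/D$. At mesh $1$ we have $|S|\ll\log y$, and so
\[
 \int|\partial\sM_{n(y)}*\phi*\chi_D|\ll y^{-c}+D^{-1}\log y.
\]

\emph{High frequencies.}
The function $\psi=\phi-\phi*\chi_D$ has Fourier support in $1/D\le|\tau|\le T$. Use the comparison chain with mesh $D$. Given its initial state and the path of $(Y,A)$, the increments of $S$ are independent.

Call a step \emph{good} if the transition made by $(Y,A)$ has probability at least $c'D/Y$. By (b), for small $c'$ each step is good with conditional probability bounded below. By (a), $m$ steps multiply $Y$ by at most $K^m$ in mean. Markov's and Azuma's inequalities show that, with probability $1-O(y^{-c})$, at least $c\log y$ good steps occur before stopping.

In a good step, the increment of $S$ lies in an interval of length $O(D)$. By (c), it gives mass $O(\eta/D)$ to intervals of length $\eta$. Here we use that $-\log p-\lambda(v)$ takes finitely many values. For $1/D\le|\tau|\le T$, the product of $\tau$ and the increment therefore lies in a given arc of length $\eta$ modulo $2\pi$ with probability $O(\eta+\eta T)$. Fix $\eta$ so that this is at most $1/2$. The characteristic function of the increment then has modulus at most $1-c$.

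Outside the exceptional event, the conditional law $\mu$ of $S$ thus satisfies $\sup|\mu*\psi|\ll y^{-c}$, where $c$ does not depend on $\delta$. The integral of $|\mu*\psi|$ outside $[-D^2,D^2]$ is negligible. Hence each row of $\sM_{n(y)}*\psi$ has $L^1$ norm $O(D^2y^{-c})$. Taking $\delta$ small completes the proof.
\end{proof}

\section{The sieve estimate}\label{app:sieve}

Buchstab's function $\omega$ vanishes below $1$ and satisfies $x\omega(x)=1+\int_0^x\omega(v-1)\,dv$ for $x\ge1$. Both $\omega-e^{-\gamma}$ and $\omega'$ decay faster than every power \cite[Lemma~1]{W15}. We use the following theorem of Weingartner (\cite[Theorem~1]{W14}; see also \cite[Eqs.~(4), (5)]{W15}, where the variable is $x-1$). The solution of
\[
 \mathcal D(x)+\int_1^x\omega(x/y-1)\mathcal D(y)\frac{dy}y=1\qquad(x\ge1)
\]
satisfies $\mathcal D(x)=(1-e^{-\gamma})^{-1}x^{-1}+O(x^{-3})$.

Write $F\in\mathcal O_\beta$ if $\int_x^{2x}|F|\ll x^{-\beta+\eps}$ for all $x\ge1$ and every $\eps>0$. The next lemma follows the method of \cite{W15}.

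\begin{lemma}[Scalar equation]\label{lem:volterra}
Let $0<\beta\le1$ and $f(x)\ll1/x$. If
\[
 E(x):=f(x)+\int_1^\infty\bigl(\omega(x/y-1)-e^{-\gamma}\bigr)f(y)\frac{dy}y\in\mathcal O_\beta,
\]
then $f-a/x\in\mathcal O_\beta$ for some constant $a$.
\end{lemma}

\begin{proof}
Put $F(x)=\int_x^\infty f(y)\,dy/y$. Move the term $e^{-\gamma}F(1)$ to the left and convolve multiplicatively with $\mathcal D$. This gives
\[
 F(1)-F(x)=\int_1^x\mathcal D(x/y)\bigl(e^{-\gamma}F(1)+E(y)\bigr)\frac{dy}y.
\]
Insert Weingartner's estimate. Since $E$ is integrable and $F(x)\to0$, we get $F(x)=a/x+O(x^{-1-\beta+\eps})$.

For the function $1/x$, the expression defining $E$ equals $\omega(x)-e^{-\gamma}$. We may therefore subtract $a/x$ from $f$ and assume that $a=0$. Integration by parts now bounds the integral in the statement by $O(x^{-1-\beta+\eps})$. Hence $f\in\mathcal O_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sieve}]
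Fix $T$, take $c$ from Lemma~\ref{lem:left}, and let $\phi\in\B_T$. By \eqref{eq:M},
\[
 \sum_{j>n}\sR_j=\sM_n+\sum_{j>n}\sR_j\sM_{j-1}.
\]
By Lemma~\ref{lem:loc}, $r_\phi$ and $\sM_{n(y)}*\phi$ therefore differ negligibly on $[1.1y,1.9y]$. Also $\tr r_\phi(x)=1/x+O(x^{-2})$, by \eqref{eq:xi} and Lemma~\ref{lem:necklace}. The trace differs from a row sum by a sum of row differences. Lemma~\ref{lem:left} thus gives
\begin{equation}\label{eq:input}
 \partial r_\phi\in\mathcal O_c,\qquad r_\phi\one-\one/x\in\mathcal O_c,\qquad
 \pi_{n(y)}\one/h=e^{-\gamma}/y+O(y^{-1-c}).
\end{equation}
The last estimate uses $\partial M_{n(y)}\ll y^{-c}$ and Lemma~\ref{lem:loc}(iii).

\emph{Step 1: a matrix Buchstab identity.}
Let $\eps$ be small and $X$ large, and put $\Omega_y=(\sU_{n(y)}-\sI)*\phi$. For $y\ge X^{1-\eps}/2$, the mass of $\sU_{n(y)}$ on $[0,2X]$ is $O(X^\eps)$. Since $\sU_n-\sI=\sM_n\sU_n$, \eqref{eq:local} and Lemma~\ref{lem:left} give
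\begin{equation}\label{eq:Omega}
 \sup_{z\le X}|\Omega_y(z)|\ll X^{-1+O(\eps)},\qquad
 \int_0^X|\partial\Omega_y|\ll X^{-c+O(\eps)}.
\end{equation}
The first bound also holds with $|\phi|$ in place of $\phi$, and for all later indices. Negative arguments contribute negligibly.

We claim that, for $X^{1-\eps}\le t\le X$ and $0\le z\le X$,
\begin{equation}\label{eq:B}
 \Omega_t(z)=r_\phi(z)1_{z>t}+\int_t^X\Omega_y(z-y)r_{\phi_1}(y)\,dy
 +O\bigl(t^{-1}1_{|z-t|\le X^\eps}+X^{-2+O(\eps)}\bigr).
\end{equation}
Indeed, \eqref{eq:U} gives the exact formula
\[
 \Omega_t(z)=\sum_{j>n(t)}\sR_j*\phi(z)+\sum_{j>n(t)}\int\bigl((\sU_j-\sI)*\phi\bigr)(z-y)\,(\sR_j*\phi_1)(y)\,dy.
\]
The first sum produces the first term of \eqref{eq:B} and the first error.

In the second sum, only $n(y-X^\eps)<j\le n(y+X^\eps)$ matters, and $\sum_j|\sR_j*\phi_1(y)|\ll1/y$. Up to sign, $\sU_j-\sU_{n(y)}$ is the sum of $\sR_i+(\sU_i-\sI)\sR_i$ over the intermediate indices. Convolve with $\phi$ and evaluate at $z-y$. By \eqref{eq:Omega} and Lemma~\ref{lem:loc}(iii), the second parts add up to at most $X^{-2+O(\eps)}$. The first parts add up to $O(1/y)$, and they are negligible unless $|z-2y|\le3X^\eps$. Replacing $\sU_j$ by $\sU_{n(y)}$ therefore costs at most $X^{-2+O(\eps)}$ in total. So does replacing the cutoff $j>n(t)$ by $y>t$. This proves \eqref{eq:B}.

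\emph{Step 2: the row sums.}
The function $\omega_t(z)=\omega(z/t)/t$ satisfies
\[
 \omega_t(z)=z^{-1}1_{z\ge t}+\int_t^X\omega_y(z-y)\frac{dy}y\qquad(z\le X).
\]
Put $e(t)=\int_0^X|\Omega_t\one-\omega_t\one|$. From \eqref{eq:input}--\eqref{eq:B} we obtain $e(t)\le KX^{-c+O(\eps)}+\int_t^Xe(y)\,dy/y$. Gr\"onwall's inequality loses only the factor $X/t\le X^\eps$. Thus
\begin{equation}\label{eq:rowsum}
 e(t)\ll X^{-c+O(\eps)}\qquad(X^{1-\eps}\le t\le X).
\end{equation}

\emph{Step 3: a closed equation.}
Take $t=X^{1-\eps}$ and $X/2\le x\le X$. We have $\sU_{n(t)}=\sU_0\sV_{n(t)}$. By Lemmas~\ref{lem:necklace} and~\ref{lem:loc}(ii), $\Omega_t(x)$ therefore differs negligibly from $\one\pi_{n(t)}/h$.

Moreover, $\pi_{n(t)}=\sum_{j>n(t)}\pi_jR_j$. Write $R_j=\int\sR_j*\phi_1$, and note that $\pi_j-\pi_{n(y)}\ll y^{-2+\eps}$ when $j$ lies between $n(y-y^\eps)$ and $n(y+y^\eps)$. Then \eqref{eq:B} becomes
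\begin{equation}\label{eq:S}
 r_\phi(x)+\int_t^X\Omega_y(x-y)r_{\phi_1}(y)\,dy-\frac{\one}h\int_t^\infty\pi_{n(y)}r_{\phi_1}(y)\,dy
 \ll X^{-2+O(\eps)}.
\end{equation}

\emph{Step 4: improving the exponent.}
Fix a column $g$. Suppose that $r_\phi g\in\mathcal O_\beta$ for all $\phi\in\B_T$, where $0\le\beta<1$. By \eqref{eq:local}, this is always true for $\beta=0$. Put $\beta'=\min(\beta+c,1)$, and let $f_\phi$ be a fixed entry of $r_\phi g$.

Apply \eqref{eq:S} to $g$ and subtract two rows. The last integral cancels. Integrating over $x$ and using \eqref{eq:Omega} gives $r_\phi g-f_\phi\one\in\mathcal O_{\beta'}$, since $\eps$ is arbitrary. The same holds for $\phi_1$. Insert this into \eqref{eq:S}, and use \eqref{eq:rowsum} and \eqref{eq:input}. We obtain
\[
 f_\phi(x)+\int_1^\infty\bigl(\omega(x/y-1)-e^{-\gamma}\bigr)f_{\phi_1}(y)\frac{dy}y\in\mathcal O_{\beta'}.
\]
The range $y<t$ could be added because the kernel is negligible there.

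The function $\phi_1-\phi$ has a Schwartz antiderivative, so $f_{\phi_1}-f_\phi$ has an antiderivative of size $O(1/y)$. By partial integration, replacing $f_{\phi_1}$ by $f_\phi$ costs $O(x^{-2})$. Lemma~\ref{lem:volterra} now gives
\[
 r_\phi g-a(g)\one/x\in\mathcal O_{\beta'}.
\]

Integration over $[x,2x]$ shows that $a(g)$ does not depend on $\phi$ or $T$, is linear, and is nonnegative for $g\ge0$. By \eqref{eq:input}, $a(\one)=1$. Hence $a(g)=\nu g$ for a probability vector $\nu$. If $\nu g=0$, finitely many repetitions of this step give
\begin{equation}\label{eq:O1}
 r_\phi g\in\mathcal O_1.
\end{equation}

\emph{Step 5: conclusions.}
Let $\nu g=0$. Take $X=t^{1+\eps}$ in \eqref{eq:B}. By \eqref{eq:O1}, $\int_0^X|\Omega_tg|\ll t^{-1+O(\eps)}$. We have $\sM_n=(\sI-\sM_n)(\sU_n-\sI)$, and the mass of $\sM_{n(t)}$ above $X/2$ is negligible. This proves \eqref{eq:right}. Integrating it gives $M_{n(y)}=\one\nu+O(y^{-1+\eps})$. Together with Lemma~\ref{lem:left}, this proves \eqref{eq:nu}. Lemma~\ref{lem:loc}(iii) extends the convergence of $\nu_n$ to all indices.

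It remains to prove the pointwise estimate. By \eqref{eq:S}, \eqref{eq:Omega} and \eqref{eq:O1}, we have $r_\phi(x)g\ll x^{-2+\eps}$. Next convolve \eqref{eq:last} with $\phi$. Terms with $j\le n(x^{1-\eps})$ are negligible at $x$. Repeat the replacement of Step~1, now using \eqref{eq:M} and $|\sM_{n(y)}*\phi|\ll1/y$. In the row of every start this gives
\[
 r_\phi(x)=\int_{x^{1-\eps}}^xr_{\phi_1}(y)\,(\sM_{n(y)}*\phi)(x-y)\,dy+O(x^{-2+O(\eps)}).
\]
By \eqref{eq:input}, $\partial r_\phi(x)\ll x^{-1-c/2}$. Up to this error all rows of $r_\phi(x)$ are the same multiple of $\nu$. The trace identifies the multiple as $1/x$, which proves \eqref{eq:pnt}.
\end{proof}

\section{Rigidity of the mean length}\label{app:drift}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Put $w_j(x)=(1-e^{-x})^{n-j}$ and $Y_j=\log\lbar_j+\int(1-w_j)\,d\Theta_j$. Then $Y_n=\log\lbar_n$ and $Y_0=\Psi(n)+O(1/n)$. By \eqref{eq:det},
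\[
 Y_j-Y_{j-1}=\int w_j\,d\xi_j-\int e^{-x}w_j\,d\Theta_{j-1}.
\]
The main part of this increment is the martingale difference
\[
 q_jw_j(\lambda_j)-\EE(q_jw_j(\lambda_j)\mid\F_{j-1}).
\]
We first bound the three remaining parts, using \eqref{eq:local} and \eqref{eq:max}. Recall that $\Xi$ has moments of all orders.

The powers in $\xi_j$ contribute at most $\sum_{i\ge2}q_j^ie^{-(n-j)q_j^i}$. For $j\le n/2$ this is $O(\min(q_j^2,1/n))$, and these terms sum to $O(n^{-1/2}/L)$. The terms with $j>n/2$ sum to $O(\Xi^2L^2/n)$.

The conditional mean above differs from $\sum_{v\in C_{j-1}}q(v)^2w_j(\lambda(v))$ only because of the excluded successor. The difference is at most $Kq(f_{j-1})\sup_{x\ge0}e^{-x}w_j(x)$. These terms also sum to $O(\Xi^2L^2/n)$.

The third part is $\int e^{-x}w_j\,d(\Theta_{j-1}-\tr\sM_{j-1})$. For $j\le n/2$ it is $O(1/(nL))$ by \eqref{eq:local}. It is also at most $-\log(1-S_{j-1})-S_{j-1}\ll S_{j-1}^2$, where $S_j=\sum_{v\in C_j}q(v)^2$. If $x_0$ is the least value of $\lambda$ on $C_j$, then $\Xi x_0e^{x_0}>j$. Hence $S_j\ll e^{-x_0}/(1+x_0)\ll\Xi/j$. The third parts therefore sum to $O(\Xi(nL)^{-1/2}+\Xi^2/n)$.

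The variance of the $j$th martingale difference is at most
\[
 K\,\EE\sum_{v\in C_{j-1}}q(v)^3w_j(\lambda(v))^2.
\]
By \eqref{eq:local}, $\sum_vq(v)^3e^{-nq(v)/5}\ll1/(n^2L)$ over any code $C_i$. This bounds the variance by $O(1/(n^2L))$ when $j\le n/2$.

For $j>n/2$, a word $v\in C_{\lfloor n/4\rfloor}$ survives to step $j-1$ with conditional probability at most $e^{-nq(v)/5}$. A word created later is a product of at least two codewords of $C_{\lfloor n/4\rfloor}$, so it has weight $O((\Xi L/n)^2)$. Such words contribute $O((L/n)^4)$. The variance is again $O(1/(n^2L))$. Summing over $j$ gives a total variance of $O(1/(nL))$, which proves the lemma.
\end{proof}

\end{document}
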